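\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Example}[Theorem]{Example}
\newenvironment{proof}{{\em Proof. }}{\hfill $\Box$ \par \medskip}
\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\newcommand\fl{\mathfrak l}
\newcommand\m{\mathfrak m}
\newcommand\n{\mathfrak n}
\newcommand\p{\mathfrak p}
\newcommand\q{\mathfrak q}
\newcommand\U{\mathcal U}
\newcommand\ad{\operatorname{ad}}
\begin{document}

\title{Normal forms of zero curvature representations with values in an arbitrary simple Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every simple Lie algebra admits a finite list of normal forms of irreducible zero curvature representations (ZCRs) $(A,B)$ with nonzero characteristic element, of any Jordan type. Each form is given by constant linear equations and an open condition. It is reached by finitely many gauge matrices, none of which requires an integration. The only ZCRs left out are those in which $A$ can be gauged to zero. We give explicit lists for $sl_n$ with a regular characteristic element and for all Jordan types in $sl_4$, and we close with examples.
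\end{abstract}

\section{Introduction}

A zero curvature representation (ZCR) of a partial differential equation is defined only up to gauge transformations, which involve arbitrary functions. The equations for an unknown ZCR are therefore underdetermined, and a classification has to start by fixing the gauge.

Marvan \cite{M93} and Sakovich \cite{Sak} attached to a ZCR $(A,B)$ its characteristic element $R$, on which gauge transformations act by conjugation. One can thus simplify $R$ first and spend the remaining freedom on $A$, much as Belitski\u{\i} \cite{Be} reduces a pair of matrices.

This was carried out by Marvan \cite{M98} for $sl_2$ and by Sebesty\'en \cite{S04} for $sl_3$. The latter paper finds eight normal forms. It disposes of the remaining, seminormal, forms by a reducibility theorem for six parabolic subalgebras of $sl_3$. Sebesty\'en \cite{S08} later settled the case of $sl_n$ when $R$ is a single Jordan block. Marvan \cite[Sect.~2]{M08} describes the rest of the $sl_n$ problem as largely unexplored, and we know of no later progress on it. Two other notions of normal form serve different purposes. That of Igonin and Manno \cite{IM} concerns evolution equations and is reached by solving differential equations. That of Jahnov\'a \cite{Ja} is preserved by gauge transformations.

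Here we treat all simple Lie algebras and all Jordan types at once. Theorem \ref{red} extends the reducibility theorem to any proper subalgebra of any simple Lie algebra. Our main result, Theorem \ref{main}, gives a finite list of normal forms for each simple Lie algebra. The list is not enumerated in general, and the nilpotent part of $R$ is made triangular but not always Jordan. Theorem \ref{expl} gives explicit lists for $sl_n$ with regular $R$, which includes the case of \cite{S08}, and for all Jordan types in $sl_3$ and $sl_4$.

The proof combines the triangular gauge fixing of Drinfeld and Sokolov \cite{DS} with a choice of optimal grading in the spirit of Kempf \cite{Ke}. Gradings and passage to centralizers are used similarly for formal connections \cite{BV,BS}, and graded normalizations for curves in flag varieties \cite{DZ}.

\section{Preliminaries}

Consider an analytic system of differential equations in independent variables $x,t$, with total derivatives $D_x,D_t$. We argue locally and at generic points, so that functions can be divided and algebraic equations solved. Formally, functions belong to an algebraically closed field $K$ of characteristic zero with commuting derivations $D_x,D_t$. An example is the algebraic closure of the field of meromorphic germs on the equation manifold. The common kernel $k$ of $D_x,D_t$ is algebraically closed; it contains the spectral parameter, if there is one. {\it Constant} means defined over $k$.

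Let $\g$ be a simple Lie algebra over $k$, and $G$ a connected matrix group with Lie algebra $\g$. For $sl_n$ we take $G=SL_n$. Write $\g_K=\g\otimes_kK$. A {\it ZCR} is a pair $A,B\in\g_K$ with
\begin{equation}\label{zc}
D_tA-D_xB+[A,B]=0 .
\end{equation}
A {\it gauge matrix} $W\in G(K)$ acts by
$$A^W=D_xW\cdot W^{-1}+WAW^{-1},\qquad B^W=D_tW\cdot W^{-1}+WBW^{-1}.$$
The ZCR is {\it reducible} if some $A^W$ and $B^W$ lie in $\h_K$ for one proper subalgebra $\h\subset\g$. We need only one property of the characteristic element $R\in\g_K$. If a system has several characteristic elements, any one of them may be used.

\begin{Proposition}{\rm(\cite{M93,Sak})}
The characteristic element of $(A^W,B^W)$ is $WRW^{-1}$.
\end{Proposition}

We use the following facts, valid over algebraically closed fields of characteristic zero.

\begin{itemize}
\item[(F1)] Let a connected reductive group act linearly. For every vector there is a cocharacter $\mu$ such that the vector has only $\mu$-weights $\le0$ and its component of weight zero has a closed orbit \cite[Thm.~1.4]{Ke}. A vector with closed orbit has a reductive stabilizer (Matsushima, see \cite{PV}).
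\item[(F2)] Let a reductive group $\Gamma$ act linearly, and let a reductive subgroup $H$ fix a vector $\eta$. Then $\Gamma\eta$ is closed if and only if $N_\Gamma(H)\eta$ is closed \cite{Lu}.
\item[(F3)] Let $M,L$ be constant reductive groups. Every homomorphism $M_K\to L_K$ is $L(K)$-conjugate to a constant one, which is unique up to $L(k)$-conjugacy \cite{Mx}; see also \cite[Rem.~6.4]{Br}.
\item[(F4)] The solution set of a system of differential polynomial equations is a finite union of irreducible components, each with a generic solution in some differential field extension (Ritt--Raudenbush, see \cite{Ko}).
\end{itemize}

\section{Basic notions}

Conditions on $WRW^{-1}$ are algebraic equations for $W$. Conditions on $A^W$ are differential equations, and their solutions normally depend on integration constants. Our task is to choose conditions for which no such constants appear.

Outside Section 4 only $D=D_x$ matters. A {\it differential field} will be a field $F\supset k$ with a derivation $D$ vanishing on $k$.

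A {\it normal form} is a constant Zariski open subset $N$ of a constant affine subspace of $\g\oplus\g$ with the following property: for every differential field $F$ and all $A,R\in\g_F$, only finitely many $W\in G(F)$ satisfy $(A^W,WRW^{-1})\in N$. This is the finiteness requirement of \cite{S04}, together with the linearity that the forms found there possess.

For an induction we need a wider setting. Let $L\subset G$ be a constant connected reductive subgroup with Lie algebra $\fl$. Let $V$ be a constant $L$-module without nonzero fixed vectors. Elements $\xi=(\theta,v)$ of $\U=\fl\oplus V$ with coefficients in $F$ are called {\it pairs}. The linear actions of $L$ and $\fl$ on $\U$ are written $W\xi$ and $Y\xi$. The gauge action is
$$\xi^W=DW\cdot W^{-1}+W\xi=(\theta^W,Wv).$$
The pair $(A,R)$ corresponds to $L=G$, $V=\g$.

Let $S\subset\U$ be a constant affine subspace with direction space $S^0$, and $\Delta$ a constant polynomial on $\U$. We call $(S,\Delta)$ {\it rigid} if
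\begin{equation}\label{lin}
Y\in\fl\otimes_k\Omega,\quad DY+Y\xi\in S^0\otimes_k\Omega\qquad\Longrightarrow\qquad Y=0 .
\end{equation}
This is required for every differential field $F$, every $\xi\in S(F)$ with $\Delta(\xi)\ne0$, and every $F$-vector space $\Omega$ with an additive map $D$ obeying the Leibniz rule.

\begin{Lemma}\label{fin}
Let $(S,\Delta)$ be rigid and $\xi$ a pair over $F$. Suppose that $W$ has entries in a differential extension of $F$, and that $\xi^W\in S$, $\Delta(\xi^W)\neq0$. Then $W$ is algebraic over $F$, and there are only finitely many such $W$.
\end{Lemma}

\begin{proof}
We may assume that $F$ is algebraically closed. Let $\Omega$ be the space of K\"ahler differentials of the extension over $F$, with $D(df)=d(Df)$. For $Y=dW\cdot W^{-1}$ one computes $d(\xi^W)=DY+Y\xi^W$. The left side lies in $S^0\otimes\Omega$ because $S$ is constant. So $Y=0$ by (\ref{lin}). Hence $dW=0$, which means that $W$ is algebraic over $F$.

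Now apply (F4) to the equations $\xi^W\in S$. If a component contains a solution with $\Delta\ne0$, then its generic solution has $\Delta\neq0$. That solution is algebraic, so the component is a single point.
\end{proof}

A constant rational cocharacter $\lambda$ of $L$, that is, a rational multiple of a constant cocharacter, grades every $L$-module by {\it $\lambda$-weights}. A {\it shift} $\sigma$ of a module is a decomposition into submodules labelled by rational numbers. The $(\lambda+\sigma)$-weight is the $\lambda$-weight plus the label. Given a shift $\sigma$ of $V$ and a rational $\beta>0$, we say that $(\theta,v)$ is {\it bounded by $\lambda$} if all $\lambda$-weights of $\theta$ are $\le\beta$ and all $(\lambda+\sigma)$-weights of $v$ are negative.

Finally, a pair $\xi$ over $K$ is {\it admissible} if the following hold for all $W\in L(K)$.
\begin{itemize}
\item[(a)] No constant connected reductive subgroup $M\subset L$ of positive dimension, with Lie algebra $\m$, fixes the image of $\xi^W$ in $(\fl/\m\oplus V)_K$.
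\item[(b)] There is no constant rational cocharacter $\mu\neq0$ of $L$ for which all $\mu$-weights of $\xi^W$ are $\le0$.
\end{itemize}

\section{Reducibility theorem}

\begin{Theorem}\label{red}
Let $(A,B)$ be a $\g$-valued ZCR, and let $A\in\h_K$ for a proper subalgebra $\h\subset\g$. Then the ZCR is reducible, or it is gauge equivalent to one with $A=0$ and $D_xB=0$.
\end{Theorem}

The proof adapts standard arguments of differential Galois theory \cite{Ko}, and we give it in full.

\medskip
\begin{proof}
Suppose that the ZCR is irreducible. Put $\nabla_x=D_x-\ad A$ and $\nabla_t=D_t-\ad B$. Let $\widetilde K$ be the field of rational functions on $G_K$, and $X\in G(\widetilde K)$ the generic element. Extend the derivations to $\widetilde K$ by $D_xX=AX$, $D_tX=BX$. They commute by (\ref{zc}). For $Y\in\g_K$ let $\widehat Y$ be the $K$-linear derivation of $\widetilde K$ with $\widehat YX=YX$. Then
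\begin{equation}\label{com}
D_x(X^{-1}YX)=X^{-1}(\nabla_xY)X,\qquad [D_x,\widehat Y]=\widehat{\nabla_xY},
\end{equation}
and likewise for $t$.

For a subspace $P\subset\g_K$, let $p$ be the list of entries of the reduced echelon basis of $X^{-1}PX$, relative to a constant basis of $\g$. If $P$ is $\nabla_x$-stable, then $D_xp=0$. Indeed, the derivative of an echelon basis vector lies in the subspace and has zero pivot entries. The same holds for $t$.

We first show that a subspace $P$ stable under both $\nabla_x$ and $\nabla_t$ is $0$ or $\g_K$. The ideal of polynomials over $K$ vanishing at $p$ is stable under differentiation of coefficients. By the echelon argument, applied in each bounded degree, this ideal has constant generators. Constant points are therefore dense in its zero set, which the rational map $W\mapsto p(W)$ dominates. So for some $W\in G(K)$ the subspace $W^{-1}PW$ is constant. After the gauge transformation by $W^{-1}$, both $A$ and $B$ normalize this subspace. By irreducibility its normalizer is $\g$, so it is an ideal, as claimed.

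Let $C$ be the kernel of $D_x$ in $\widetilde K$, and put $\n=\{Y\in\g_K:\widehat YC=0\}$. Both derivations preserve $C$, so $\n$ is stable under $\nabla_x$ and $\nabla_t$ by (\ref{com}). There are thus two cases.

{\it Case 1: $\n=\g_K$.} Then $C\subset K$. The subspace $P=\h_K$ is $\nabla_x$-stable, so the entries of $p$ lie in $K$. Thus $X^{-1}\h X$ does not depend on $X$, and $\h$ is an ideal. Hence $\h=0$ and $A=0$.

{\it Case 2: $\n=0$.} Let $Y_1,\dots,Y_d$ be a constant basis of $\g$. Consider the space of $(y_i)\in\widetilde K^d$ with $\sum y_i\widehat Y_ic=0$ for all $c\in C$. Right translations by $G(k)$ commute with $D_x$ and with the $\widehat Y_i$, so they preserve this space. Its reduced echelon basis is then translation invariant, and so has entries in $K$. Since $\n=0$, the space is zero. Hence there are $c_1,\dots,c_d\in C$ with $\det(\widehat Y_ic_j)\ne0$.

The rational map $(c_1,\dots,c_d)$ is dominant. We can therefore choose $W\in G(K)$ at which the $c_j$ are regular, the determinant is nonzero, and all $c_j(W)$ lie in $k$. Put $Y=D_xW\cdot W^{-1}-A$. By the chain rule,
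$$0=D_x\bigl(c_j(W)\bigr)=(D_xc_j)(W)+(\widehat Yc_j)(W)=(\widehat Yc_j)(W).$$
So $Y=0$, and the gauge matrix $W^{-1}$ sends $A$ to zero.

In both cases $D_xB=0$ then follows from (\ref{zc}).
\end{proof}

\section{Normal forms}

We first list the forms that occur explicitly for $sl_n$. All matrices are traceless.

\medskip
{\it The forms $N_\pi$.} Divide $\{1,\dots,n\}$ into consecutive blocks. Let $R$ be the lower triangular Jordan matrix with these blocks and pairwise distinct eigenvalues. A {\it pivot sequence} $\pi$ is built as follows. Start with $I=\{n\}$. Choose a pivot $(i,j)$ with $i\notin I$, $j\in I$. Let $l$ be the last index of the block containing $i$, and $m$ the number of indices of that block already in $I$. Impose
\begin{equation}\label{piv1}
a_{i'j'}=0\quad\text{for $i'\notin I$, $j'\in I$ such that $j'>j$, or $j'=j$ and $i'<i$,}
\end{equation}
\begin{equation}\label{piv2}
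\begin{array}{lll}
a_{ij}=1,& a_{i+1,j}=\dots=a_{lj}=0&\text{if }m=0,\\
a_{ij}\ne0,& a_{i+m,j}=\dots=a_{lj}=0&\text{if }m>0.
\end{array}
\end{equation}
Add $i,\dots,l$ to $I$ and repeat until $I=\{1,\dots,n\}$. The resulting set of pairs $(A,R)$ is $N_\pi$.

\medskip
{\it The forms $C_m$, $0<m<n$, and $C_*$.} Here $r$ is the first diagonal entry of $R$. In $C_m$ the first $m$ columns of $R-r$ vanish, and $R-r$ has rank $n-m$. In $C_*$, which is defined for $n=4$, the same holds with $m=2$. The matrix $A$ is
$$C_m:\ \begin{pmatrix}0&\cdots&0&a_1\\1&&&\vdots\\&\ddots&&a_{n-1}\\&&1&0\end{pmatrix},\qquad
C_*:\ \begin{pmatrix}0&p&q_1&q_2\\1&0&0&q_3\\1&0&0&p\\0&1&1&0\end{pmatrix},$$
where $(q_2,q_1-q_3)\ne(0,0)$.

\medskip
For general $\g$, fix a constant Cartan subalgebra $\mathfrak t$ and a system of positive roots. Let $\n_-$ be the span of the negative root vectors.

\begin{Theorem}\label{main}
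For every simple Lie algebra $\g$ there is a finite list of normal forms with the following property. Let $(A,B)$ be an irreducible $\g$-valued ZCR with $R\ne0$, not gauge equivalent to one with $A=0$. Then a gauge transformation brings $(A,R)$ to a form on the list.

In each form, the semisimple part of $R$ lies in $\mathfrak t$ and the nilpotent part in $\n_-$. Every gauge matrix leading to one of the forms is algebraic over the field generated over $k$ by the entries of $A$, $R$ and their $x$-derivatives.
\end{Theorem}

\begin{Theorem}\label{expl}
The sets $N_\pi$, $C_m$, $C_*$ are normal forms. Let an $sl_n$-valued ZCR satisfy the assumptions of Theorem \ref{main}.
\begin{itemize}
\item[\rm(i)] If each eigenvalue of $R$ has one Jordan block, then $(A,R)$ can be brought to some $N_\pi$. Once the eigenvalues are ordered, $\pi$ is unique and the gauge matrix is unique up to the centre of $SL_n$.
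\item[\rm(ii)] If $R$ has an eigenspace of dimension $m=1$ or $m=n-1$, then $(A,R)$ can be brought to $C_m$. In particular, $C_1,C_2$ suffice for $sl_3$.
\item[\rm(iii)] The four forms $C_1,C_2,C_3,C_*$ suffice for $sl_4$.
\end{itemize}
\end{Theorem}

In Theorem \ref{main} a diagonalizable $R$ ends up diagonal. For other $R\in sl_n$ one may afterwards pass to a Jordan basis by any fixed rule. This keeps the number of gauge matrices finite, but the conditions on $A$ need no longer be linear.

By Theorem \ref{red}, the assumptions of both theorems imply
\begin{itemize}
\item[(H)] $R\ne0$, and no $A^W$ lies in $\h_K$ for a proper subalgebra $\h\subset\g$.
\end{itemize}
The proofs use only (H).

\subsection{Reduction of a pair}

\begin{Proposition}\label{key}
Fix $L,V,\sigma,\beta$ as in Section 3. Let $\xi$ be an admissible pair over $K$ that is bounded by some cocharacter. Then there are $W\in L(K)$, a constant rational cocharacter $\lambda^*$ of $L$, and a rigid $(S,\Delta)$ such that $\xi^W\in S$, $\Delta(\xi^W)\ne0$, and all points of $S$ are bounded by $\lambda^*$.
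\end{Proposition}

\begin{proof}
We use induction on $\dim L$. If $L$ is trivial, then $\U=0$ and there is nothing to prove. Let $\dim L>0$. Then $v\ne0$, by (a) with $M=L$. We shall replace $\xi$ by its gauge transforms without changing notation.

\medskip
{\it Step 1. The best grading.} Fix a constant maximal torus $T\subset L$. Consider triples $(W,\lambda,\gamma)$, with $\lambda$ a rational cocharacter of $T$ and $\gamma\in\mathbb Q$, such that $\theta^W$ has $\lambda$-weights $\le\beta$ and $Wv$ has $(\lambda+\sigma)$-weights $\le-\gamma$. By assumption there is a triple with $\gamma>0$.

For fixed $W$, the conditions define a rational polyhedron in the space of $(\lambda,\gamma)$. It depends only on which $T$-weights occur in $\theta^W$ and in the labelled components of $Wv$, so only finitely many polyhedra arise. If $\gamma$ were unbounded above on one of them, a rational ray in it would give $\mu$ such that $\theta^W$ has $\mu$-weights $\le0$ and $Wv\neq0$ has $\mu$-weights $\le-1$. This contradicts (b). So there is a triple with maximal $\gamma>0$. Replace $\xi$ by $\xi^W$.

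Let $\tau$ be the shift of $\U$ equal to $-\beta$ on $\fl$ and to $\sigma+\gamma$ on $V$. We call the $(\lambda+\tau)$-weight the {\it degree}. An element of $\fl$ of $\lambda$-weight $j$, acting on $\U$, raises degrees by $j$. We have
\begin{equation}\label{lead}
\xi=\eta+(\text{terms of negative degree}),\qquad \eta\text{ of degree }0.
\end{equation}
Let $L_\lambda$ be the centralizer of $\lambda$ in $L$. For $W\in L_\lambda(K)$ the term $DW\cdot W^{-1}$ has degree $-\beta<0$. Such a gauge transformation therefore preserves (\ref{lead}) and replaces $\eta$ by $W\eta$.

\medskip
{\it Step 2. Closing the orbit.} Apply (F1) to $L_\lambda$ and $\eta$. After a gauge transformation from $L_\lambda(K)$, the resulting $\mu$ is a cocharacter of $T$. Let $\eta'$ be the component of $\eta$ of $\mu$-weight zero. Its $L_\lambda$-orbit is closed.

Its $L$-orbit is closed as well. To see this, multiply $\lambda$ and $\tau$ by a common denominator, for this paragraph only. Let $\zeta$ be a root of unity of large order, acting on $\U$ as $\zeta^\tau$. This action commutes with $L$. The element $(\lambda(\zeta),\zeta)$ of $\Gamma=L\times\langle\zeta\rangle$ generates a finite group $H$ fixing $\eta'$. The identity component of $N_\Gamma(H)$ is $L_\lambda$, so $N_\Gamma(H)\eta'$ is closed. By (F2), $\Gamma\eta'$ is closed, and so is its connected component $L\eta'$.

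Replace $\lambda$ by $\lambda+\varepsilon\mu$ with a small rational $\varepsilon>0$. Then (\ref{lead}) still holds, with $\eta'$ in place of $\eta$. So we may assume that $L\eta$ is closed. Moreover $\eta\ne0$, since otherwise $\gamma$ could be increased.

\medskip
{\it Step 3. A constant stabilizer.} Let $L_1$ be the identity component of the stabilizer of $\eta$ in $L_K$. It is reductive by (F1). It is normalized by $\lambda$, since $\lambda$ acts on $\eta$ as $-\tau$, which commutes with $L$. Also $\dim L_1<\dim L$. Indeed, the $L$-fixed vectors of $\U$ lie in the centre of $\fl$ and have degree $-\beta$, so $\eta$ is not one of them.

Let $M$ be the connected reductive group generated by $L_1$ and the image of $\lambda$. By the classification of reductive groups, $M$ has a model over $k$ in which $\lambda$ is constant. So is $L_1$, which is the preimage of a subtorus of $M/[M,M]$. By (F3) there is $W\in L(K)$ for which $WL_1W^{-1}$ and $W\lambda W^{-1}$ are constant in $L$. The uniqueness in (F3) shows that $W\lambda W^{-1}$ is $L(k)$-conjugate to $\lambda$. We can therefore take $W\in L_\lambda(K)$.

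After this gauge transformation $L_1$ and $M$ are constant. Since $[M,M]\subset L_1$, we can write $\lambda=\lambda_1+\lambda_2$, where $\lambda_1$ is a rational cocharacter of $L_1$ and $\lambda_2$ is central in $M$.

\medskip
{\it Step 4. The linear conditions.} The Killing form of $\g$ is nondegenerate on the Lie algebra of any reductive subgroup. So $\fl=\fl_1\oplus\q$, where $\q$ is the orthogonal complement of $\fl_1$ in $\fl$.

Let $\delta$ be the $\fl$-component of $\eta$. It commutes with $\fl_1$, so $[\fl,\delta]\subset\q_K$. The $\fl_1$-component of $\delta$ is central in $\fl_1$ and has $\lambda$-weight $\beta$. It vanishes, because $\lambda$ acts trivially on the centre of $\fl_1$. Thus $\eta\in(\q\oplus V)_K$, and $Y\mapsto Y\eta$ is an injective $L_1$-equivariant map $\q_K\to(\q\oplus V)_K$ taking weight $j$ to degree $j$.

Consider the $L_1$-equivariant linear maps $\varphi:\U\to\q$ that vanish on $\fl_1$ and take degree $j$ to weight $j$. They form a constant vector space. By complete reducibility, it contains over $K$ a left inverse of $Y\mapsto Y\eta$. Constant points are dense, so there is a constant $\varphi$ with
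\begin{equation}\label{det}
\det\bigl(\q_K\to\q_K,\ Y\mapsto\varphi(Y\eta)\bigr)\ne0 .
\end{equation}

Let $Z$ be the identity component of the centralizer of $M$ in $L$. Its Lie algebra contains the space $\q^M$ of $M$-fixed vectors. The automorphism in (\ref{det}) is $M$-equivariant, so it is bijective on $\q^M_K$. Hence the morphism $Z_K\to\q^M_K$, $z\mapsto\varphi(z\eta)$, has surjective differential at the identity and is dominant. We can thus find $z\in Z(K)\subset L_\lambda(K)$ such that $c=\varphi(z\eta)$ is constant and (\ref{det}) holds for $z\eta$. Apply the gauge matrix $z$. This does not change $L_1$.

Now $\varphi(\xi)-c$ has only negative weights. Let $j$ be the highest of them. For $Y\in\q_K$ of weight $j$,
$$\xi^{\exp Y}=\xi+Y\eta+(\text{terms of degree}<j),$$
because the terms containing derivatives have degree at most $j-\beta$. By (\ref{det}), a suitable $Y$ removes the component of weight $j$. After finitely many such transformations we have $\varphi(\xi)=c$, and (\ref{lead}) holds with the same $\eta$.

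\medskip
{\it Step 5. Induction.} Write $\q\oplus V=V_0\oplus V_1$, where $V_0$ consists of the $L_1$-fixed vectors and $V_1$ is its invariant complement. Accordingly
$$\xi=\theta_1+v_0+v_1\in(\fl_1\oplus V_0\oplus V_1)_K .$$
Gauge matrices from $L_1(K)$ act on $(\theta_1,v_1)$ as on a pair for $L_1,V_1$. They fix $v_0$ and preserve the equation $\varphi(\xi)=c$. The pair $(\theta_1,v_1)$ is admissible, because a violation of (a) or (b) for it would be one for $\xi$.

Since $\eta\in(V_0)_K$, both $\theta_1$ and $v_1$ have negative degrees. Choose a rational $\beta_1$ with $0<\beta_1<\beta$ that bounds the weights of $\theta_1$ from above. Let $\sigma_1=\lambda_2+\tau$, which is a shift of the $L_1$-module $V_1$. For these data $(\theta_1,v_1)$ is bounded by $\lambda_1$. The induction hypothesis gives $W_1\in L_1(K)$, $\lambda_1^*$ and $(S_1,\Delta_1)$. Replace $\xi$ by $\xi^{W_1}$.

Put $\lambda^*=\lambda_1^*+\lambda_2$, and from now on define weights and degrees by $\lambda^*$. Degrees in $V_0$ do not change. The map $\varphi$ still takes degree $j$ to weight $j$, because $\lambda^*-\lambda$ acts through $L_1$. Define $S$ by
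$$(\theta_1,v_1)\in S_1,\qquad v_0\text{ has degrees}\le0,\qquad\varphi(\theta_1+v_0+v_1)=c .$$
For a point of $S$, let $\eta$ denote the component of $v_0$ of degree zero. Let $\Delta$ be the product of $\Delta_1(\theta_1,v_1)$ and the determinant in (\ref{det}). Then our pair lies in $S$ and has $\Delta\ne0$.

Points of $S_1$ are bounded by $\lambda_1^*$, and $\beta_1<\beta$. So (\ref{lead}) holds at every point of $S$. As $\gamma>0$, every point of $S$ is bounded by $\lambda^*$.

\medskip
{\it Step 6. Rigidity.} Let $\xi\in S(F)$ with $\Delta(\xi)\ne0$, and let $DY+Y\xi\in S^0\otimes\Omega$. Then $\varphi(DY+Y\xi)=0$. Write $Y=Y_1+Y_2$ according to $\fl=\fl_1\oplus\q$. We have
$$\varphi(DY_1+Y_1\xi)=[Y_1,c]=0,$$
and hence $\varphi(DY_2+Y_2\xi)=0$.

Suppose that $Y_2\ne0$, and let $Y'$ be its component of highest weight $j$, which may have either sign. The term $DY_2$ has degree at most $j-\beta$. By (\ref{lead}), the component of weight $j$ of the last equation reads $\varphi(Y'\eta)=0$. This contradicts (\ref{det}), so $Y_2=0$. Finally $Y_1=0$ by the rigidity of $(S_1,\Delta_1)$.
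\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $(A,R)$ satisfy (H), and let $R=R_s+R_n$ be the Jordan decomposition. Conjugate $R_s$ into $\mathfrak t_K$. Its connected centralizer $L$ is a constant Levi subgroup. Write $\g=\fl\oplus\p$, where $\p$ is the sum of the remaining root spaces, and accordingly $A=\theta+A'$. After a further conjugation by $L(K)$ we have $R_n\in(\n_-\cap\fl)_K$. Put
$$V=[\fl,\fl]\oplus\p,\qquad \xi=\bigl(\theta,(R_n,A')\bigr).$$

The pair $\xi$ is admissible. A violation of (b) would put some $A^W$ into a proper parabolic subalgebra. A violation of (a) would put some $A^W$ into the normalizer of $\m\ne0$. This normalizer is proper unless $M=L=G$. In that case $R_s=0$ and $R_n$ is fixed by $G$, so $R=0$. All of this is excluded by (H).

The pair $\xi$ is also bounded by a regular dominant cocharacter, if we take $\beta$ large, $\sigma=0$ on $[\fl,\fl]$, and $\sigma$ sufficiently negative on $\p$.

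Proposition \ref{key} now gives $\lambda^*$ and a rigid $(S',\Delta')$. Conjugating by $L(k)$, we may assume that $\lambda^*$ lies in the torus of $\mathfrak t$ and is dominant for $L$. Then the $[\fl,\fl]$-component of the $V$-part of every point of $S'$ lies in $\n_-$. Define
$$S=\bigl\{(\theta+A',\,R'+R''):\ R'\text{ central in }\fl,\ \ (\theta,(R'',A'))\in S'\bigr\},$$
and $\Delta=\Delta'\cdot\det(\ad R'|_\p)$. A gauge transform of $(A,R)$ lies in $S$ and has $\Delta\ne0$. At every point of $S$, $R'+R''$ is the Jordan decomposition, with $R'\in\mathfrak t$ and $R''\in\n_-$.

Moreover, $(S,\Delta)$ is rigid for $G$. The second component of the condition in (\ref{lin}) gives $[Y,R]\in\fl\otimes\Omega$. Since $\ad R$ is invertible on $\p$, we get $Y\in\fl\otimes\Omega$. Then $Y=0$ by the rigidity of $(S',\Delta')$. By Lemma \ref{fin}, the set $\{\Delta\ne0\}\subset S$ is a normal form, and the gauge matrices leading to it are algebraic as asserted.

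It remains to see that finitely many $(S,\Delta)$ suffice. We use the compactness theorem of first-order logic. Take the language of fields with a derivation $D$, with symbols for the elements of $k$ and for the coordinates of $A,R$. Consider the sentences stating that:
\begin{itemize}
\item the field is an algebraically closed extension of $k$, $D$ is a derivation vanishing on $k$, and $R\ne0$;
\item no $A^W$ lies in $\h$, with one sentence for each proper subalgebra $\h\subset\g$;
\item no gauge transform of $(A,R)$ lies in $\{\Delta\ne0\}\subset S$, with one sentence for each rigid $(S,\Delta)$ of the above kind.
\end{itemize}
The preceding argument used only (H) and the properties in the first item. So these sentences have no common model, and already a finite subset has none. The finitely many $(S,\Delta)$ occurring in that subset form the required list. \hfill$\Box$

\subsection{Proof of Theorem \ref{expl}}

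Let $\partial=A-D$ act on $K^n$, so that $\partial e_j=\sum_ia_{ij}e_i$. The matrix of $\partial$ in the basis formed by the columns of $W^{-1}$ is $A^W$. Choosing a gauge matrix thus means choosing a basis of determinant one. By (H), no nonzero proper subspace is $\partial$-stable. The uniqueness arguments below do not use (H), and they show that the listed sets are normal forms.

\medskip
{\it Case 1. Regular $R$.} Order the eigenvalues and take a Jordan basis, for the moment of any determinant. Let $J$ be the nilpotent part of $R$. Any other Jordan basis is obtained by applying, in each block, a polynomial $g(J)$ with $g(0)\ne0$.

At each stage $I$ is a union of terminal segments of blocks. The submatrix of $A$ with rows outside $I$ and columns in $I$ is nonzero, since the span of the $e_j$, $j\in I$, is not $\partial$-stable. Let $j$ be its last nonzero column, and $i$ the first nonzero row in that column. A change of Jordan basis multiplies this submatrix on both sides by lower triangular matrices. So the pivots do not depend on the Jordan basis, and (\ref{piv1}) holds in every such basis.

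Fix $e_n$, and suppose that the vectors indexed by $I$ have been determined. The component of $\partial e_j$ in the block of $i$ is $h(J)e_i$, with $h(0)=a_{ij}\ne0$. The changes of this block that fix the vectors already determined are those with $g\equiv1$ modulo $J^m$. They replace $h$ by $h/g$.

Condition (\ref{piv2}) says that, modulo $J^{l-i+1}$, the quotient $h/g$ equals $1$ if $m=0$ and has degree less than $m$ if $m>0$. In both cases there is exactly one solution $g$ modulo $J^{l-i+1}$. This determines $e_i,\dots,e_l$. The earlier conditions (\ref{piv2}) are not disturbed, since they involve only vectors already determined. So each choice of $e_n$ yields exactly one Jordan basis satisfying all the conditions.

The bases obtained from $e_n$ and $fe_n$ differ by a triangular matrix whose diagonal entries are equal within each block. The condition $a_{ij}=1$, imposed when a block is first entered, makes the entry of that block equal to the entry of the block of $j$. So all diagonal entries equal $f$, and the determinant is multiplied by $f^n$. There are thus exactly $n$ bases of determinant one, and they differ by roots of unity. This proves (i).

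\medskip
{\it Case 2. Companion forms.} Let $E=\ker(R-r)$ be an eigenspace, of dimension $m$. Then $0<m<n$. Put $E_0=E$ and
$$E_{j+1}=\{e\in E_j:\partial e\in E_j\}.$$
The operator $\partial$ induces linear injections $E_{j+1}/E_{j+2}\to E_j/E_{j+1}$, and $E_{j+1}\ne E_j$ unless $E_j=0$.

Suppose that $\dim E_1=m-1$, which is automatic for $m=1$ and for $m=n-1$. Then the dimension drops by one at each step, so $E_{m-1}$ is a line. Let $e_1$ span it, and put $e_{j+1}=\partial e_j$. The vectors $e_1,\dots,e_n$ form a basis, since otherwise they would span a proper $\partial$-stable subspace. The first $m$ of them lie in $E$. Replacing $e_1$ by $fe_1$ multiplies the determinant by $f^n$. Normalizing the determinant gives the form $C_m$.

Conversely, in any basis giving $C_m$, the vector $e_1$ spans the line $E_{m-1}$ of some eigenspace. There are therefore finitely many such bases of determinant one. This proves (ii).

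\medskip
{\it Case 3. The remaining case in $sl_4$.} Here $m=2$ and $E_1=0$, so that $K^4=E\oplus\partial E$. We use the classical normalization of a second-order system, due to Wilczynski \cite{Wi}. For a basis $e=(e_1,e_2)$ of $E$, define the $2\times2$ matrix $\theta$ by $\partial^2e\equiv2(\partial e)\theta$ modulo $E$. Then $(e_3,e_4)=\partial e-e\theta$ is the only completion of $e$ in which
$$A=\begin{pmatrix}\theta&Q\\1&\theta\end{pmatrix}.$$
By uniqueness, a change of $e$ changes $(e_3,e_4)$ by the same matrix. So $\theta$ undergoes a gauge transformation and $Q$ is conjugated.

If $Q$ were scalar, then in a basis of determinant one $A$ would lie in the proper subalgebra $sl_2\otimes1+1\otimes sl_2$. Hence $Q$ has one or two eigenlines. Let $e_1$ span one of them. Then $\theta_{21}\ne0$, for otherwise $e_1,e_3$ would span a $\partial$-stable plane. We may therefore take $e_2=(\theta-D)e_1$.

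Rescaling $e_1$ by $f$ multiplies the determinant of the whole basis by $f^4$. Once this determinant is one, $\theta$ is traceless and we have the form $C_*$. Conversely, every basis giving $C_*$ arises in this way, so there are finitely many. This proves (iii). \hfill$\Box$

\section{Examples}

Throughout, $z\neq0$ is the spectral parameter and $E_{ij}$ are the matrix units.

\begin{Example}\rm
For the Tzitz\'eica equation $u_{tx}=e^u-e^{-2u}$, the ZCR quoted in \cite{S04} has a diagonal $R$ with distinct eigenvalues. The pivots are $(1,3)$ and $(2,1)$. A constant diagonal gauge matrix gives the form $N_\pi$:
$$A=\begin{pmatrix}-u_x&0&z\\z&u_x&0\\0&z&0\end{pmatrix},\qquad
A^W=\begin{pmatrix}-u_x&0&1\\1&u_x&0\\0&z^3&0\end{pmatrix}.$$
\end{Example}

\begin{Example}\rm
For the Sawada--Kotera equation, the ZCR quoted in \cite{S04} has $R=E_{21}$, with a two-dimensional kernel. The basis $z^{-2/3}(e_3,-ze_2,ze_1)$ gives the form $C_2$, with $WRW^{-1}=-E_{23}$ and
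$$A=\begin{pmatrix}0&-1&0\\u&0&-z\\1&0&0\end{pmatrix},\qquad
A^W=\begin{pmatrix}0&0&z\\1&0&-u\\0&1&0\end{pmatrix}.$$
\end{Example}

\begin{Example}\rm
The $2\times2$ matrix KdV equation $U_t=U_{xxx}+3(UU_x+U_xU)$ has an $sl_4$-valued ZCR. Its matrix $A$ and the characteristic element belonging to the scalar part of $U$ are
$$A=\begin{pmatrix}0&z-U\\1&0\end{pmatrix},\qquad R=\begin{pmatrix}0&-1\\0&0\end{pmatrix}.$$
Here $R$ has two Jordan blocks of size two, a type not covered by \cite{S04,S08}. Case 3 applies, with $\theta=0$ and $Q=z-U$.

Let $(1,s)^\top$ be an eigenvector of $U$, so that $u_{12}s^2+(u_{11}-u_{22})s-u_{21}=0$. The basis $e_1=s_x^{-1/2}(1,s)^\top$, $e_2=-D_xe_1$ gives the form $C_*$. In it, $q_1$ and $q_3$ are the eigenvalues of $z-U$, and
$$p=-\frac12\,\frac{s_{xxx}}{s_x}+\frac34\Bigl(\frac{s_{xx}}{s_x}\Bigr)^2 .$$
\end{Example}

\end{document}
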